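\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bfp}{{\mathbf p}}
\newcommand{\bfq}{{\mathbf q}}
\newcommand{\bfu}{{\mathbf u}}

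\title[Sharp Non-Quasisymmetry]{Golden-Mean Semi-Siegel H\'enon Maps: Sharp Non-Quasisymmetry for Every Small Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Yang proved that the golden-mean Siegel disk of a quadratic H\'enon map is not bounded by a quasicircle for a residual set of small Jacobians. We prove this for every small non-zero Jacobian, and we find the exact rate of failure: the turning constant of the boundary above scale $r$ is comparable to $(\log 1/r)^\sigma$, where $\sigma\approx 0.62$ is a universal exponent.
\end{abstract}

\maketitle

\section{Introduction}

An irrational number $\theta\in(0,1)$ is of {\it bounded type} if the entries of its continued fraction $[a_0,a_1,\ldots]$ form a bounded sequence. The model case is the inverse golden mean
$$
\theta_*=\frac{\sqrt5-1}{2}=[1,1,\ldots].
$$
The closest returns of the rotation by $\theta_*$ occur at the Fibonacci times $q_0=q_1=1$, $q_{n+1}=q_n+q_{n-1}$.

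Suppose that the polynomial $f_c(z)=z^2+c$ has a fixed point with multiplier $e^{2\pi i\theta}$, where $\theta$ is of bounded type. By Siegel's theorem, $f_c$ is conjugate to a rotation near this point. The largest domain on which this holds is the {\it Siegel disk} of $f_c$. Its boundary is well understood (see \cite{D}).

\begin{thm}[Douady, Ghys, Herman, Shishikura, \'Swi\c{a}tek]
The Siegel disk of $f_c$ is bounded by a quasicircle through the critical point $0$.
\end{thm}

For $\theta=\theta_*$, McMullen \cite{Mc} showed that this curve is asymptotically self-similar at $0$. The closest returns $f_c^{q_{2n}}(0)$ decay like $\lambda_*^n$, where $\lambda_*\approx 0.5505$ is the {\it universal scaling factor}.

We study the corresponding curve for the {\it H\'enon maps}
$$
H_b(x,y):=(x^2+c_b-by,\,x),\qquad 0<|b|<1.
$$
The number $b$ is the Jacobian of $H_b$. The parameter $c_b$ is chosen so that $H_b$ has a fixed point with multipliers $\mu=e^{2\pi i\theta_*}$ and $\nu=b/\mu$:
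$$
c_b=(1+b)\,\frac{\mu+\nu}{2}-\Big(\frac{\mu+\nu}{2}\Big)^2 .
$$
Near this fixed point, $H_b$ is conjugate to $(x,y)\mapsto(\mu x,\nu y)$, and the conjugacy has a maximal extension to $\bbD\times\bbC$ (see \cite{MoNiTaUe}). The image $\cD_b$ of $\bbD\times\{0\}$ is the {\it Siegel disk} of $H_b$. The following was proved in \cite{GaRaYam}.

\begin{thm}[Gaidashev-Radu-Yampolsky]\label{jordan}
If $|b|$ is small, then $\partial\cD_b$ is a Jordan curve, on which $H_b$ is topologically conjugate to the rotation by $\theta_*$.
\end{thm}

Let $\gamma$ be an arc or a Jordan curve. For $\bfp,\bfq\in\gamma$, write $[\bfp,\bfq]_\gamma$ for a subarc of least diameter joining $\bfp$ to $\bfq$. The {\it turning constant of $\gamma$ above scale $r$} is
$$
K_\gamma(r):=\sup\left\{\frac{\diam[\bfp,\bfq]_\gamma}{|\bfp-\bfq|}\;:\;\diam[\bfp,\bfq]_\gamma\geq r\right\}.
$$
A Jordan curve in $\bbC^2$ is a quasicircle if and only if $K_\gamma$ is bounded \cite{TV}. When $K_\gamma$ is unbounded, $\gamma$ is said to have {\it unbounded geometry}. Yampolsky and Yang \cite{YamY} showed that $\partial\cD_b$ is not $C^1$-smooth, and Yang \cite{Y2} then found that it need not be a quasicircle.

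\begin{thm}[Yang]\label{generic}
For some $\bar\epsilon>0$, the curve $\partial\cD_b$ has unbounded geometry for all $b$ in a dense $G_\delta$ subset of $\bbD_{\bar\epsilon}\setminus\{0\}$.
\end{thm}

This is modeled on a theorem of de Carvalho, Lyubich and Martens \cite{dCLMa} about the Cantor attractors of Feigenbaum H\'enon maps, which Hazard, Lyubich and Martens \cite{HaLMa} extended to almost every small Jacobian. These arguments need a resonance between powers of the Jacobian and of the scaling factor, so they leave open whether exceptional Jacobians exist. We show that for Siegel boundaries there are none, and we determine the growth of the turning constant. Put
$$
\sigma:=\frac{\log\lambda_*}{2\log\theta_*}\approx 0.620 .
$$

\begin{mainthm}[Sharp Non-Quasisymmetry]
There exists $\bar\epsilon>0$ such that $\partial\cD_b$ has unbounded geometry for every $b\in\bbD_{\bar\epsilon}\setminus\{0\}$. More precisely, let $\gamma$ be $\partial\cD_b$ or any of its subarcs. Then there is $C=C(b,\gamma)>1$ such that
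$$
\frac1C\Big(\log\frac1r\Big)^{\sigma}\leq K_\gamma(r)\leq C\Big(\log\frac1r\Big)^{\sigma}
$$
for all sufficiently small $r>0$.
\end{mainthm}

The cusps that give the lower bound come from the folding mechanism of \cite{dCLMa} and \cite{Y2}. The new point is that we use all return times, and not only the closest ones. The derivatives of the limiting return maps are spread out enough to produce the resonance, whatever the Jacobian is (\propref{phases}). For the upper bound, we show that a small arc is distorted essentially by a single linear map, and we bound the angle that this map can close. The nearest earlier estimate of this kind is the H\"older bounded geometry of Feigenbaum attractors \cite[\S 12]{dCLMa}.

The smallness of $b$ is used only through the renormalization theory quoted in Section~\ref{preliminaries}, which also underlies Theorems \ref{jordan} and \ref{generic}. We make no claim about larger $|b|$ or other rotation numbers.

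\section{Preliminaries}\label{preliminaries}

Theorems \ref{fixed point}, \ref{convergence} and \ref{arcs} collect the known results that we use. We work with the renormalization operator of \cite{Y1}, which is summarized in \cite[\S 2]{Y2}.

Fix $b\in\bbD_{\bar\epsilon}\setminus\{0\}$, with $\bar\epsilon$ small enough for these results to apply, and write $H=H_b$, $\theta=\theta_*$ and $\lambda=\lambda_*$. Constants may depend on $b$. The positive constants $c$ and $C$ may change from line to line, and the rate $\rho<1$ may be increased finitely many times.

\subsection{Definition of Renormalization}

The {\it renormalizations} of $H$ are pairs $(A_n,B_n)$ of holomorphic maps, defined on bounded topological bidisks $\Omega=Z\times V$ and $\Gamma=W\times V$ respectively. The maps $A_0$ and $B_0$ are restrictions of $\Phi_0^{-1}\circ H\circ\Phi_0$, where $\Phi_0$ is a homothety, and
\begin{equation}\label{eq:renorm}
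A_{n+1}=\Phi_{n+1}^{-1}\circ B_n\circ A_n^2\circ\Phi_{n+1},\qquad
B_{n+1}=\Phi_{n+1}^{-1}\circ B_n\circ A_n\circ\Phi_{n+1}.
\end{equation}
Here $\Phi_{n+1}:\Omega\cup\Gamma\to\Omega$ is an injective holomorphic map whose second coordinate is an affine function of $y$ alone. The {\it microscope map} is $\Psi_n:=\Phi_0\circ\Phi_1\circ\cdots\circ\Phi_n$.

The compositions in \eqref{eq:renorm} involve five {\it branches}:
\begin{equation}\label{eq:branches}
\begin{gathered}
\Phi_{n+1}:\Omega\to\Omega,\qquad A_n\circ\Phi_{n+1}:\Omega\to\Omega,\qquad A_n^2\circ\Phi_{n+1}:\Omega\to\Gamma,\\
\Phi_{n+1}:\Gamma\to\Omega,\qquad A_n\circ\Phi_{n+1}:\Gamma\to\Gamma.
\end{gathered}
\end{equation}
The domains are chosen so that, for large $n$, the branches map into fixed compact subsets of their targets. This is the usual condition that makes renormalization well defined on a neighborhood of its fixed point.

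\subsection{Renormalization Convergence}

Let $I_A:=[-\theta,0]$ and $I_B:=[-1,-\theta]$. The translations by $-\theta^2$ on $I_A$ and by $\theta$ on $I_B$ together represent the rotation by $\theta$.

\begin{thm}[\cite{GaYam}]\label{fixed point}
There are holomorphic functions $\eta_*$ on $Z$ and $\xi_*$ on $W$, each with a single simple critical point at $0$, such that $\xi_*(0)=1$ and
$$
\eta_*\circ\xi_*\circ\eta_*(\lambda x)=\lambda\eta_*(x),\qquad \eta_*\circ\xi_*(\lambda x)=\lambda\xi_*(x),
$$
where $\lambda=|\eta_*(0)|^2\approx0.5505$. The pair has an invariant arc: there is a continuous injection $x_*:[-1,0]\to\bbC$ with $x_*(-\theta)=0$ such that
$$
\eta_*(x_*(s))=x_*(s-\theta^2)\ \text{ on } I_A,\qquad \xi_*(x_*(s))=x_*(s+\theta)\ \text{ on } I_B.
$$
\end{thm}

Let $\phi_*(x):=\eta_*^{-1}(\lambda x)$, with the branch that fixes $1$. Comparing second derivatives at $0$ in $\phi_*\circ\xi_*(x)=\xi_*(\lambda x)$ gives $\phi_*'(1)=\lambda^2$.

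\begin{thm}[\cite{GaYam, Y1}]\label{convergence}
The maps $A_n$, $B_n$ and $\Phi_n$ converge, with error $O(\rho^n)$, to
$$
A_*(x,y)=\begin{bmatrix}\eta_*(x)\\ \lambda^{-1}\eta_*(\lambda x)\end{bmatrix},\quad
B_*(x,y)=\begin{bmatrix}\xi_*(x)\\ x\end{bmatrix},\quad
\Phi_*(x,y)=\begin{bmatrix}\phi_*(x)\\ \lambda y\end{bmatrix}.
$$
There are points $\tau_n=(1,0)+O(\rho^n)$, called the \emph{caps}, with $\Phi_n(\tau_n)=\tau_{n-1}$.
\end{thm}

\subsection{Renormalization Arcs}

\begin{thm}[\cite{GaRaYam, Y1}]\label{arcs}
There is a homeomorphism $\psi:\bbR/\bbZ\to\partial\cD_b$ with $H(\psi(s))=\psi(s+\theta)$, and for large $n$ there are arcs $\gamma_n:[-1,0]\to\Omega\cup\Gamma$ with $\gamma_n(0)=\tau_n$, such that
\begin{gather*}
\Psi_n(\gamma_n(s))=\psi(\theta^{2n}s),\qquad \Phi_{n+1}(\gamma_{n+1}(s))=\gamma_n(\theta^2s),\\
A_n(\gamma_n(s))=\gamma_n(s-\theta^2)\ \text{ on } I_A,\qquad B_n(\gamma_n(s))=\gamma_n(s+\theta)\ \text{ on } I_B.
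\end{gather*}
Near $\gamma_n(I_A)\subset\Omega$ and $\gamma_n(I_B)\subset\Gamma$ respectively, we have
\begin{equation}\label{eq:conj}
\Psi_n\circ A_n=H^{q_{2n+1}}\circ\Psi_n\qquad\text{and}\qquad\Psi_n\circ B_n=H^{q_{2n}}\circ\Psi_n.
\end{equation}
\end{thm}

\begin{lem}\label{holder}
The arcs $\gamma_n$ are uniformly $\beta$-H\"older for some $\beta>0$. They converge uniformly to an arc $\gamma_*$ with first coordinate $x_*$, and $\gamma_*(I_A)\subset\Omega$, $\gamma_*(I_B)\subset\Gamma$.
\end{lem}

\begin{proof}
On parameters, the branches \eqref{eq:branches} act as affine maps of slope $\theta^2$, defined on $I_A$ or $I_B$, whose images tile $I_A$ and $I_B$. Since the branches map into fixed compact sets, they contract the Kobayashi metrics of $\Omega$ and $\Gamma$ by a uniform factor. Hence $[-1,0]$ is tiled by intervals of length $\asymp\theta^{2k}$ whose images under $\gamma_n$ have diameter $O(\rho^k)$. This gives the H\"older bound.

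Any limit of the $\gamma_n$ takes values in the same compact sets, and is equivariant under $(A_*,B_*)$. It sends $0$ to $(1,0)$. So it is determined on the dense orbit of $0$, and its first coordinate agrees there with $x_*$.
\end{proof}

\subsection{Return Times}

We label iterates by the translations that they induce on rescaled parameters. For $t\in\bbZ[\theta]=\bbZ+\bbZ\theta$, define the integer $J_n(t)$ by
$$
\theta^{2n}t\equiv J_n(t)\,\theta \pmod 1.
$$
Then $J_n$ is additive, $J_n(\theta)=q_{2n}$ and $J_n(-\theta^2)=q_{2n+1}$. If $\bar t$ denotes the Galois conjugate of $t$, so that $\bar\theta=-1/\theta$, then
\begin{equation}\label{eq:time}
\sqrt5\,J_n(t)=\theta^{2n}t-\theta^{-2n}\,\bar t.
\end{equation}
The set of {\it positive times} is
$$
\bbS:=\{t\in\bbZ[\theta]:\bar t<0\}.
$$
It is an additive semigroup that contains $\theta$ and $-\theta^2$, and $\theta^2\bbS=\bbS$. In particular, it is dense in $\bbR$. For fixed $t\in\bbS$ and large $n$, we have $J_n(t)\asymp\theta^{-2n}$.

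Consider an orbit $a+i\theta$ of the rotation, and let $n\geq1$. We call $i$ a {\it visit of level $n$} with {\it position} $s\in[-1,1]$ if $a+i\theta\equiv\theta^{2n}s \pmod 1$. The first return times to $\theta^{2n}[-1,0)$ are $q_{2n}$ and $q_{2n+1}$. So there is $C_0$ such that every time interval of length $C_0\theta^{-2n}$ contains a visit of level $n$.

\begin{lem}\label{times}
Let $n\geq1$.
\begin{enumerate}[(i)]
\item Let $t\in\bbZ[\theta]$ and $|t|\leq2$. Then $J_n(t)>0$ if and only if $t\in\bbS$, and in this case $\theta^{2n}J_n(t)\asymp|\bar t|\geq1/2$.
\item Let $i<i'$ be visits of level $n$ with positions $s$ and $s+t$, and suppose that $i'-i\leq R\theta^{-2n}$. Then $i'-i=J_n(t)$, and $t$ lies in a finite subset of $\bbS$ that depends only on $R$.
\end{enumerate}
\end{lem}

\begin{proof}
If $t\neq0$, then $t\bar t$ is a non-zero integer. Thus $|\bar t|\geq1/2$, while $\theta^{4n}|t|<0.3$. Now (i) follows from \eqref{eq:time}. In (ii), both $t$ and $\bar t$ are bounded, and the pairs $(t,\bar t)$ form a lattice in $\bbR^2$.
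\end{proof}

\section{Universality}

We first restate the convergence of renormalization in a single chart, in which all the rescalings are linear and all the Jacobians are constant. This is a variant of the analysis of the microscope maps in \cite{dCLMa} and \cite{Y1}. Let
$$
L(X,Y):=(\lambda^2X,\lambda Y).
$$
Given a polynomial automorphism $P$ of $\bbC^2$ with $P(\psi(0))=0$, put
$$
F:=P\circ H\circ P^{-1},\qquad F_{n,t}:=L^{-n}\circ F^{J_n(t)}\circ L^n,\qquad \psi_n(s):=L^{-n}\circ P(\psi(\theta^{2n}s)).
$$
These objects satisfy
\begin{equation}\label{eq:flow}
F_{n,t}(\psi_n(s))=\psi_n(s+t),\qquad F_{n,t}\circ F_{n,t'}=F_{n,t+t'},\qquad \Jac F_{n,t}\equiv b^{J_n(t)},
\end{equation}
and
\begin{equation}\label{eq:scaling}
\psi_n(\theta^{2k}s)=L^k\psi_{n+k}(s),\qquad F_{n,\theta^{2k}t}=L^k\circ F_{n+k,t}\circ L^{-k}.
\end{equation}

\begin{thm}\label{universality}
The automorphism $P$ can be chosen so that the following holds.
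\begin{enumerate}[(i)]
\item On every compact interval, the maps $\psi_n$ are uniformly $\beta$-H\"older and converge uniformly to $\psi_*(s)=(z(s)^2,z(s))$. The function $z^2$ is injective on $\bbR$, and $z(0)=0$.
\item Let $t\in\bbS$ and $s\in\bbR$. On some ball centered at $\psi_*(s)$,
$$
F_{n,t}(X,Y)=\big(g_t(X)^2,\;g_t(X)\big)+O(\rho^n),
$$
where $g_t$ is holomorphic and $g_t(z(s')^2)=z(s'+t)$ for $s'$ near $s$.
\item We have $g_t'(z(s)^2)\neq0$, unless both $-s$ and $s+t$ belong to $\bbS$.
\end{enumerate}
\end{thm}

By the identity theorem, the germs in (ii) at nearby points agree. We regard $g_t$ as a single germ along the curve $z^2$.

\begin{proof}
{\it Step 1: the chart.} In this step, translate the coordinates so that each $\tau_n$, as well as their limit $(1,0)$, is the origin. Near the origin we still have $\Phi_n=\Phi_*+O(\rho^n)$, and
$$
D\Phi_n(0)=\begin{bmatrix}u_n&e_n\\0&\lambda_n\end{bmatrix}=L+O(\rho^n).
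$$
For upper triangular matrices $Q_n$, the equation $Q_{n-1}D\Phi_n(0)=LQ_n$ reads
$$
Q_{n-1}^{11}=\frac{\lambda^2}{u_n}Q_n^{11},\qquad Q_{n-1}^{22}=\frac{\lambda}{\lambda_n}Q_n^{22},\qquad Q_{n-1}^{12}=\frac{\lambda^2Q_n^{12}-e_nQ_{n-1}^{11}}{\lambda_n}.
$$
Solving from $n=\infty$, by two convergent products and one convergent series, we obtain invertible matrices $Q_n=\mathrm{Id}+O(\rho^n)$. The coefficient $d_n$ of $y^2$ in the first coordinate of $Q_{n-1}\circ\Phi_n\circ Q_n^{-1}$ is $O(\rho^n)$, since it vanishes for $\Phi_*$. Let $P_n$ be $Q_n$ followed by the shear $(x,y)\mapsto(x-\lambda^{-2}y^2\sum_{i>n}d_i,\,y)$. Then
$$
P_{n-1}\circ\Phi_n\circ P_n^{-1}(X,Y)=\big(\lambda^2X+R_n(X,Y),\,\lambda Y\big),
$$
where $R_n$ has no terms in $1$, $X$, $Y$ or $Y^2$. Write $\Phi_*=(\lambda^2X+R_*(X),\lambda Y)$ in the same way. On a fixed neighborhood of the origin,
$$
|R_n|+\rho^{-n}|R_n-R_*|\leq C\big(|X|^2+|XY|+|Y|^3\big).
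$$

Set $P:=P_0\circ\Phi_0^{-1}$, with the translation included, and $\Theta_n:=L^{-n}\circ P\circ\Psi_n$. Then $\Theta_n\circ P_n^{-1}(X_0,Y)=(X_n,Y)$, where
$$
X_{k+1}=X_k+\lambda^{-2k-2}R_{n-k}(\lambda^{2k}X_k,\lambda^kY).
$$
On a bidisk of small radius $\epsilon$, the increment is $O(\lambda^k\epsilon^2)$, and its Lipschitz constant is $O(\lambda^k)$. So an orbit that starts in the bidisk of radius $\epsilon/2$ stays in that of radius $\epsilon$. If we replace each $R_{n-k}$ by $R_*$ and let $k$ run to infinity, the outcome changes by $O(\lambda^n+\sum_{k<n}\lambda^k\rho^{n-k})$. The modified recursion computes the Koenigs coordinate $\vartheta$ of $\phi_*$. Returning to the untranslated coordinates, we conclude that
$$
\Theta_n(x,y)=\Theta_*(x,y)+O(\rho^n),\qquad \Theta_*(x,y):=(\vartheta(x),y),
$$
on a fixed neighborhood of $(1,0)$, where $\vartheta(1)=0$ and $\vartheta'(1)=1$. The inverses converge at the same rate near the origin.

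{\it Step 2: the curve.} Let $n$ be large. By \lemref{holder} and analytic continuation, \eqref{eq:conj} holds on balls of a fixed radius about the points of the two arcs. Fix a small $\delta>0$, and extend $\gamma_n$ to $[0,\delta]$ by $\gamma_n(s):=B_n(\gamma_n(s-\theta))$. Then $\Psi_n(\gamma_n(s))=\psi(\theta^{2n}s)$ still holds. Since $\Psi_n$ is injective, so does $A_n(\gamma_n(s))=\gamma_n(s-\theta^2)$.

On $[-\delta,\delta]$, the arcs $\gamma_n$ converge to $(\xi_*(z(s)),z(s))$, where $z(s):=x_*(s-\theta)$. The first coordinate of this limit is injective, because $\eta_*$ maps it to $x_*(s-\theta^2)$. Thus on $[-\delta,\delta]$ the maps $\psi_n=\Theta_n\circ\gamma_n$ are uniformly H\"older, and converge to $\psi_*=(\vartheta\circ\xi_*\circ z,\,z)$, whose first coordinate is injective. Applying iterates of $H$, we see that $\psi$ is H\"older on the whole circle. By \eqref{eq:scaling}, the H\"older bound, the convergence and the injectivity extend to every compact interval, and $\psi_*(\theta^2s)=L\psi_*(s)$. We continue to write $z$ for the second coordinate of $\psi_*$. The first coordinate is
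$$
\lim_{k\to\infty}\lambda^{-2k}\,\vartheta\circ\xi_*(\lambda^kz(s))=\tfrac12\xi_*''(0)\,z(s)^2.
$$
Dividing the coordinate $X$ by $\frac12\xi_*''(0)\neq0$ gives (i).

{\it Step 3: the maps.} By \eqref{eq:scaling}, we may assume that $|s|,|s+t|<\delta$. Let $T$ be the rotation by $\theta$, written on $[\delta-1,\delta)$. It adds $\theta$ on $[\delta-1,\delta-\theta)$, and $-\theta^2$ on the rest. We have $s+t=T^j(s)$, where $j=J_0(t)=J_1(\theta^{-2}t)$ is positive by \lemref{times}. Let $G_n$ be the corresponding word of length $j$ in $B_n$ and $A_n$. By \eqref{eq:conj},
$$
F_{n,t}=\Theta_n\circ G_n\circ\Theta_n^{-1}=\Theta_*\circ G_*\circ\Theta_*^{-1}+O(\rho^n)
$$
on a fixed ball about $\psi_*(s)$. The limit depends only on $X$, and sends $\psi_*(s')$ to $\psi_*(s'+t)$. By the identity theorem, its first coordinate is the square of the second. This proves (ii).

If $T^i(s)=0$ for some $0<i<j$, then $-s$ and $s+t$ belong to $\bbS$. Otherwise, none of the first $j-1$ letters of $G_*$ is applied at the critical parameter $-\theta$. If the last letter is not applied there either, then $(g_t^2)'\neq0$ at $z(s)^2$. If it is, then this letter is $B_*$, whose second coordinate is $x$, and again $g_t'\neq0$. This proves (iii).
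\end{proof}

Since $P$ is bi-Lipschitz on bounded sets, we may estimate distances and diameters in the coordinates $(X,Y)$. For $t\in\bbS$, put
$$
f_t:=g_t^2\qquad\text{and}\qquad D(t):=f_t'(0)=2z(t)g_t'(0).
$$
By \thmref{universality}, $D(t)\neq0$. By \eqref{eq:flow} and \eqref{eq:scaling},
\begin{equation}\label{eq:cocycle}
D(\theta^2t)=D(t)\qquad\text{and}\qquad D(s+t)=f_t'(z(s)^2)\,D(s)\qquad\text{for } s,t\in\bbS.
\end{equation}

The next result describes how the return maps depend on $Y$. It plays the role of the universality theorems of \cite{Y1, Y2}, and it holds for every positive time.

\begin{prop}\label{vertical}
Fix $t\in\bbS$, and let $j=J_n(t)$. As $n\to\infty$, we have
$$
\partial_XF_{n,t}(0)=D(t)\Big(1,\frac1{2z(t)}\Big)+o(1),\qquad
\partial_YF_{n,t}(0)=b^{j}\Big(0,\frac1{D(t)}\Big)+o(|b|^j),
$$
and $\partial_Y^2F_{n,t}(0)=O(|b|^j)$.
\end{prop}

\begin{proof}
The first formula follows from \thmref{universality}. Let $f_{n,t}$ be the first coordinate of $F_{n,t}$. Since $D(t)\neq0$, the level set of $f_{n,t}$ through the origin contains a graph $X=h_n(Y)$ over a fixed disk $|Y|<r$, with $h_n(0)=0$ and $h_n\to0$ uniformly. Along this graph, the second coordinate of $F_{n,t}$ has derivative $b^j/\partial_Xf_{n,t}$ with respect to $Y$. Hence
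\begin{equation}\label{eq:leaf}
F_{n,t}(h_n(Y),Y)=\psi_n(t)+\big(0,\;b^j\,(Y/D(t)+o(1))\big).
\end{equation}

The number $t'=\theta^2t-t=-\theta t$ belongs to $\bbS$, so $\partial_YF_{n,t'}\to0$ near $\psi_*(t)$. By \eqref{eq:leaf}, the map $F_{n,\theta^2t}=F_{n,t'}\circ F_{n,t}$ varies by $o(|b|^j)$ on the graph of $h_n$. Its first coordinate is $\lambda^2f_{n+1,t}(X/\lambda^2,Y/\lambda)$. This function is constant on the graph of $\lambda^2h_{n+1}(Y/\lambda)$, and between the two graphs its $X$-derivative is close to $D(t)$. Therefore
$$
h_n(Y)-\lambda^2h_{n+1}(Y/\lambda)=o(|b|^{j})\qquad\text{for }|Y|<\lambda r.
$$
By Cauchy's estimates,
$$
h_n'(0)=\lambda h_{n+1}'(0)+o(|b|^{J_n(t)}),\qquad h_n''(0)=h_{n+1}''(0)+o(|b|^{J_n(t)}).
$$
The integers $J_n(t)$ are eventually strictly increasing, and $h_n\to0$. Summing over all levels from $n$ on, we find that $h_n'(0)$ and $h_n''(0)$ are $o(|b|^j)$. The result follows by differentiating \eqref{eq:leaf} once and twice at $Y=0$.
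\end{proof}

\section{Proof of Non-Quasisymmetry}

We will see that, near $\psi_n(t)$ and at a suitable scale, the second coordinate of the curve looks like $z^2-\omega z$ for some $\omega\in\bbC^*$. A cusp forms when $\omega=z(s_1)+z(s_2)$. We show that this equation has stable solutions for an open set of $\omega$, and that the choice of $t$ can always bring $\omega$ into this set. Both facts follow from the roughness of the limit curve.

\begin{lem}\label{rough}
There is no open interval $I$ such that $z^2(I)$ is contained in a smooth embedded curve.
\end{lem}

\begin{proof}
Suppose that there is, and write $w=z^2$. Since $w$ is injective, at each $s\in I$ the direction of $w(s+h)-w(s)$ has opposite limits as $h\to0^+$ and $h\to0^-$. Choose $t,t'\in\bbS$ with $t\in I$ and $-t'\in I$. The germ $f_t$ is conformal at $0$, and sends $w(h)$ to $w(t+h)$. So the two limit directions exist and are opposite at $s=0$ as well. On the other hand, $g_{t'}$ is non-constant and vanishes at $w(-t')$, so $f_{t'}$ has even local degree there. It sends $w(-t'+h)$ to $w(h)$, so the two directions at $s=0$ coincide. This is a contradiction.
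\end{proof}

The next lemma is a stable form of the fact that the sum of two non-parallel plane continua has interior (compare \cite{BaJJ}).

\begin{lem}\label{sums}
There are a compact interval $I_2\subset[2,3]$ and a closed disk $U\subset\bbC^*$ with the following property. For $I_1=[0,1]$, the image of the loop $\partial(I_1\times I_2)$ under $(s_1,s_2)\mapsto z(s_1)+z(s_2)$ avoids $U$, and has non-zero winding number around $U$.
\end{lem}

\begin{proof}
By \lemref{rough}, the arc $z([2,3])$ does not lie in a line. So we can choose $I_2$ such that the increments $e_1$ and $e_2$ of $z$ over $I_1$ and $I_2$ are linearly independent over $\bbR$. Extend $z|_{I_i}$ to a map $\zeta_i:\bbR\to\bbC$ by the rule $\zeta_i(s+|I_i|)=\zeta_i(s)+e_i$. The map $\zeta_1(s_1)+\zeta_2(s_2)$ is at bounded distance from a real linear isomorphism $\bbR^2\to\bbC$.

Tile $\bbR^2$ by translates of $I_1\times I_2$. The images of the edges are countably many Jordan arcs, each nowhere dense, so they miss some point $w$. The image of the boundary of a large square block of tiles has winding number $\pm1$ around $w$. Hence some tile gives a loop with non-zero winding number around $w$. This loop is a translate of the one in the statement. Since winding numbers are locally constant, the disk $U$ exists.
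\end{proof}

Consider the compact multiplicative group $\bbT:=\bbC^*/\lambda^\bbZ$, and write $\langle w\rangle$ for the class of $w\in\bbC^*$.

\begin{prop}\label{phases}
For every disk $U\subset\bbC^*$, there is a finite set $\bbS_U\subset\bbS$ with the following property. For every homomorphism $\chi:(\bbZ[\theta],+)\to\bbT$, there is $t\in\bbS_U$ such that
$$
\omega_\chi(t):=\chi(t)\Big\langle\frac{-2z(t)}{D(t)^2}\Big\rangle\in\langle U\rangle.
$$
\end{prop}

\begin{proof}
We may assume that $U$ is open. The homomorphisms $\chi$ form a compact space $\bbT^2$, and for each $t$ the condition on $\chi$ is open. So it suffices to fix $\chi$ and show that $\omega_\chi(\bbS)$ is dense in $\bbT$.

Let $m(t):=\chi(t)\langle D(t)^{-2}\rangle$, and let $G$ be the set of all limits of sequences $m(s_i)$ with $s_i\in\bbS$ and $s_i\to0$. This is a topological version of the essential range of a cocycle (see \cite{Sc}). It is non-empty and compact. If $s_i\to0$ and $m(s_i)\to g$, then \eqref{eq:cocycle} gives
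$$
m(t+s_i)=\chi(t)\,\big\langle f_t'(z(s_i)^2)^{-2}\big\rangle\,m(s_i)\longrightarrow m(t)\,g\qquad\text{for all } t\in\bbS.
$$
This has two consequences. First, $G$ is closed under multiplication, so it is a closed subgroup of the compact group $\bbT$. Second, the closure of $\omega_\chi(\bbS)$ contains the coset $\omega_\chi(t)G$. It remains to prove that $G=\bbT$.

If not, some non-trivial character $\kappa$ of $\bbT$ is trivial on $G$. Then $\kappa(m(s))\to1$ as $s\to0$ in $\bbS$. Taking $s=\theta^{2n}t$, and using $D(\theta^{2n}t)=D(t)$, we get
$$
\kappa\langle D(t)^2\rangle=\lim_{n\to\infty}\kappa(\chi(\theta^{2n}t)).
$$
The right-hand side takes sums to products. By \eqref{eq:cocycle}, it follows that
\begin{equation}\label{eq:level}
\kappa\big\langle f_t'(z(s)^2)^2\big\rangle=\kappa\langle D(t)^2\rangle\qquad\text{for all } s,t\in\bbS.
\end{equation}

Fix $t$. Near the point $z(-t)^2$, the function $f_t'$ is non-constant, since it vanishes at this point and $f_t$ is non-constant. Choose $s_0$ near $-t$ such that neither $f_t'$ nor $f_t''$ vanishes at $z(s_0)^2$. The character has the form $\kappa\langle w\rangle=\exp(i\operatorname{Re}(a\log w))$ with $a\in\bbC^*$. The harmonic function $\operatorname{Re}(2a\log f_t')$ has non-zero gradient at $z(s_0)^2$. By \eqref{eq:level} and the density of $\bbS$, it is constant on $z^2(I)$ for a small interval $I$ about $s_0$. This contradicts \lemref{rough}.
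\end{proof}

\begin{proof}[Proof of the lower bound in the Main Theorem]
Let $I_1$, $I_2$ and $U$ be given by \lemref{sums}, and let $n$ be large. Apply \propref{phases} to $\chi(t)=\langle b^{J_n(t)}\rangle$. We obtain $t\in\bbS_U$ and $k\in\bbZ$, both depending on $n$, such that
$$
\omega:=-\frac{2z(t)\,b^{j}}{D(t)^2\,\lambda^k}\in U,\qquad\text{where } j=J_n(t).
$$
Since $\bbS_U$ is finite, we have $\lambda^k\asymp|b|^j$, and hence $k\asymp\theta^{-2n}$.

For $s\in[0,3]$, we have $\psi_n(t+\theta^{2k}s)=F_{n,t}(\lambda^{2k}X,\lambda^kY)$, where $(X,Y)=\psi_{n+k}(s)=\psi_*(s)+o(1)$. By Taylor's formula and \propref{vertical}, this equals
$$
\psi_n(t)+\lambda^{2k}X\,\partial_XF_{n,t}(0)+\lambda^kY\,\partial_YF_{n,t}(0)+O(\lambda^{2k}|b|^j+\lambda^{3k}).
$$
Substituting the derivatives, we obtain, uniformly in $s$,
\begin{equation}\label{eq:cusp}
\frac{\psi_n(t+\theta^{2k}s)-\psi_n(t)}{\lambda^{2k}D(t)}=\Big(z(s)^2,\;\frac{z(s)^2-\omega z(s)}{2z(t)}\Big)+o(1).
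\end{equation}

For $(s_1,s_2)\in I_1\times I_2$, take the difference of the second coordinates of the left-hand side at $s_1$ and $s_2$, and multiply it by $2z(t)/(z(s_1)-z(s_2))$. The result is a continuous function of the form
$$
z(s_1)+z(s_2)-\omega+o(1).
$$
By \lemref{sums}, it vanishes at some $(s_1,s_2)\in I_1\times I_2$. Put
$$
\bfp_n:=\psi\big(\theta^{2n}(t+\theta^{2k}s_1)\big)\qquad\text{and}\qquad\bfq_n:=\psi\big(\theta^{2n}(t+\theta^{2k}s_2)\big).
$$

We return to the original scale by applying $L^n$. The points $P(\bfp_n)$ and $P(\bfq_n)$ have the same second coordinate, so \eqref{eq:cusp} gives
$$
|\bfp_n-\bfq_n|\leq C\lambda^{2n+2k}.
$$
The interval $[s_1,s_2]$ contains $[1,2]$. There, $z^2-\omega z$ is non-constant for every $\omega$, so its oscillation is bounded below uniformly in $\omega\in U$. Hence
$$
\diam[\bfp_n,\bfq_n]_{\partial\cD_b}\geq c\lambda^{n+2k}\geq\exp(-C\theta^{-2n}).
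$$
These arcs shrink to $\psi(0)$. A fixed iterate of $H$ takes $\psi(0)$ into the interior of $\gamma$, and changes the two estimates only by constant factors. Therefore
$$
K_\gamma\big(\exp(-C\theta^{-2n})\big)\geq c\lambda^{-n}=c\,(\theta^{-2n})^\sigma
$$
for all large $n$. Since $K_\gamma$ is monotone, the lower bound follows.
\end{proof}

\section{Proof of Sharpness}

We begin with the derivatives of $F^j$ at the origin. Put
$$
v_j:=\partial_XF^j(0)\qquad\text{and}\qquad w_j:=\partial_YF^j(0).
$$

\begin{lem}\label{polynomial}
There are constants $c,C>0$ such that:
\begin{enumerate}[(i)]
\item for $j\geq0$, the derivatives of $F^j$ of orders $1$, $2$ and $3$ are at most $(j+2)^C$ on the $(j+2)^{-C}$-neighborhood of $P(\partial\cD_b)$; and
\item for large $j$, we have $|v_j|\geq j^{-C}$ and $|\partial_Y^2F^j(0)|\leq e^{-cj}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $j$ is large. Let $M$ be the largest integer with $C_0\theta^{-2M}\leq j$. Consider the orbit of a point $\bfp$ of the curve. For $1\leq n\leq M$, let $i_n$ and $i_n'$ be its first and last visits of level $n$ in $[0,j]$. Then
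$$
0\leq i_1\leq\cdots\leq i_M\leq i_M'\leq\cdots\leq i_1'\leq j.
$$
The gaps $i_{n+1}-i_n$ and $i_n'-i_{n+1}'$ are $O(\theta^{-2n})$, the middle gap is $O(\theta^{-2M})$, and the two outer gaps are bounded. By \lemref{times}, $F^j$ is therefore a composition of $O(\log j)$ maps, each equal to $F$, $L^{\pm1}$ or $F_{n,t}$, with $t$ in a fixed finite set. Along the orbit of $\bfp$, the map $F_{n,t}$ is applied at a point of $\psi_n([-1,1])$. By \thmref{universality}, all the factors are uniformly Lipschitz on balls of a fixed radius about the points where they are applied. Hence $F^j$ maps a ball of radius $j^{-C}$ about $\bfp$ into a ball of radius $1$. Now apply Cauchy's estimates.

(ii) Choose $n$ with $q_{2n}\leq j<q_{2n+2}\leq3q_{2n}$, and use \propref{vertical} with $t=\theta$. The first coordinate of $v_{q_{2n+2}}$ is close to $D(\theta)\neq0$. This vector is the image of $v_j$ under $DF^{q_{2n+2}-j}$, so (i) gives the first claim. The first two $Y$-derivatives of $F^{q_{2n}}$ at the origin are $O(\lambda^{-2n}|b|^{q_{2n}})$. The second claim follows from the chain rule and (i).
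\end{proof}

For non-zero $v,w\in\bbC^2$, let
$$
\angle(v,w):=\frac{|\det(v,w)|}{|v|\,|w|}.
$$
This is the distance from $w/|w|$ to the line $\bbC v$. The next estimate is the source of the exponent $\sigma$ in the upper bound. Its proof locates the worst angle near the cap, in the spirit of the critical points of \cite{PuR}.

\begin{prop}\label{angle}
There is $c>0$ such that $\angle(v_j,w_j)\geq c\,j^{-\sigma}$ for all $j\geq1$.
\end{prop}

\begin{proof}
All visits in this proof are those of the orbit of $0$. Let $s$ and $s+t$ be the positions of two consecutive visits of the same level. By \lemref{times}, $t$ lies in a fixed finite subset of $\bbS$, and
$$
s+t'\notin(-1,1)\qquad\text{whenever } t'\in\bbS\text{ and }t-t'\in\bbS.
$$
The pairs $(s,t)$ with $s,s+t\in[-1,1]$ that have these two properties form a compact set. On this set $g_t'(z(s)^2)\neq0$, by \thmref{universality} (iii) applied with $t'=-s$. So
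\begin{equation}\label{eq:regular}
|g_t'(z(s)^2)|\geq c\qquad\text{for all pairs of consecutive visits.}
\end{equation}

Fix a large level $n_0$, and let $M\geq n_0$. Call $(n,j)$ {\it admissible} if $n\geq n_0$, $1\leq j\leq q_{2M}$, and $j$ is a visit of level $n$. Among these times, the closest return is $q_{2M}$, at distance $\theta^{2M+1}$. So $n\leq M$, and $q_{2M}$ is also a visit of level $n$. Put
$$
\alpha(n,j):=\angle(L^{-n}v_j,L^{-n}w_j)\qquad\text{and}\qquad\Pi(n,j):=(\theta^{2n}j)^\sigma\,\alpha(n,j).
$$
We claim that $\Pi$ has a positive lower bound on admissible pairs, independent of $M$. This implies the proposition for visits of level $n_0$. Every other time is within bounded distance of such a visit, so the general case follows.

Among the admissible pairs that minimize $\Pi$, let $(n,j)$ have the largest $n$. Let $s$ be its position, so that $j=J_n(s)$. By \lemref{times}, $\theta^{2n}j\geq c$. So it suffices to bound $\alpha(n,j)$ from below. The map $L^{-1}$ multiplies $\angle$ by at most $\lambda^{-1}=\theta^{-2\sigma}$. If $|s|\leq\theta^2$, then $(n+1,j)$ is admissible and $\Pi(n+1,j)\leq\Pi(n,j)$, contrary to our choice. Hence $|s|>\theta^2$, and $|z(s)|\geq c$.

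Suppose that $j$ is the first positive visit of level $n$, or that $j=q_{2M}$. Then $s$ lies in a fixed finite subset of $\bbS$. (In the second case, $|s|>\theta^2$ forces $s=\theta$.) Since $\alpha(n,j)=\angle(\partial_XF_{n,s}(0),\partial_YF_{n,s}(0))$, \propref{vertical} gives $\alpha(n,j)\geq c$.

Otherwise, the previous and the next visits $j^-$ and $j^+$ of level $n$ are admissible. Let $s-t^-$ and $s+t^+$ be their positions, and let
$$
N^-:=DF_{n,t^-}(\psi_n(s-t^-))\qquad\text{and}\qquad N^+:=DF_{n,t^+}(\psi_n(s)).
$$
The matrix $N^+$ carries the two lines that define $\alpha(n,j)$ to those that define $\alpha(n,j^+)$. The adjugate $\adj N^-$ carries them to those that define $\alpha(n,j^-)$. Both matrices are bounded, and their determinants are at most $|b|^{c\theta^{-2n}}$ in modulus. By \thmref{universality} and \eqref{eq:regular}, every unit vector $v=(X,Y)$ satisfies
$$
|N^+v|\geq c|X|-o(1)\qquad\text{and}\qquad|(\adj N^-)v|\geq c|X-2z(s)Y|-o(1),
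$$
where $o(1)\to0$ as $n_0\to\infty$. Since $|z(s)|\geq c$, one of the two norms is at least a fixed $c_1>0$.

Let $v$ and $w$ be unit vectors along $L^{-n}v_j$ and $L^{-n}w_j$. Suppose that $\alpha(n,j)$ is less than a suitable constant. Then the matrix that sends $v$ to a vector of norm at least $c_1$ sends $w$ to one of norm at least $c_1/2$. So for one choice of sign,
$$
\alpha(n,j^\pm)\leq2c_1^{-2}\,|b|^{c\theta^{-2n}}\alpha(n,j).
$$
Also $j^\pm\leq j+C\theta^{-2n}\leq Cj$. For large $n_0$, this gives $\Pi(n,j^\pm)<\Pi(n,j)$, which contradicts minimality.
\end{proof}

\begin{lem}\label{binding}
For every $\Lambda>1$, there is $C>1$ with the following property. Suppose that $1\leq j\leq\Lambda m$ and $|\bfp|,|\bfq|\leq\Lambda$, and that $\bfp-\bfq=(X,Y)$ with $|Y|\leq\Lambda|X|$. Then
$$
C^{-1}j^{-\sigma}S\leq|F^j(L^m\bfp)-F^j(L^m\bfq)|\leq CS,
$$
where $S:=\lambda^{2m}|X|\,|v_j|+\lambda^m|Y|\,|w_j|$.
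\end{lem}

\begin{proof}
For bounded $j$, this holds because $F^j$ is bi-Lipschitz on bounded sets. Let $j$ be large. Then $\lambda^m\leq e^{-cj}$, so \lemref{polynomial} applies on the segment from $L^m\bfp$ to $L^m\bfq$. The two coordinates are $O(\lambda^{2m})$ and $O(\lambda^m)$ on this segment. Hence on it
$$
\partial_XF^j=v_j+O(j^C\lambda^m)\qquad\text{and}\qquad\partial_YF^j=w_j+O(e^{-cj}\lambda^m+j^C\lambda^{2m}).
$$
Integrating, we get
$$
F^j(L^m\bfp)-F^j(L^m\bfq)=\lambda^{2m}Xv_j+\lambda^mYw_j+O(e^{-cj}\lambda^{2m}|X|).
$$
The norm of the main term is between $\frac12\angle(v_j,w_j)S$ and $S$. The error is $o(j^{-\sigma}S)$, since $|v_j|\geq j^{-C}$. Now apply \propref{angle}.
\end{proof}

We can now estimate an arbitrary small arc. The division of its past into free and bound steps is borrowed from \cite{BeC}.

\begin{prop}\label{upper}
For every sufficiently short interval $I=[a,a+h]$, we have
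$$
\diam\psi(I)\leq C\Big(\log\frac1h\Big)^\sigma|\psi(a+h)-\psi(a)|.
$$
\end{prop}

\begin{proof}
By the {\it chord} of a map over an interval, we mean the difference of its values at the endpoints. Every point of $I$ cuts off a subinterval $I'\subset I$ with $|I'|\geq h/2$. So it suffices to bound the chord of $\psi_0=P\circ\psi$ over any such $I'$ by $C(\log1/h)^\sigma$ times its chord over $I$.

{\it Step 1: pulling back.} Let $\cA:=\{s:\theta^2\leq|s|\leq1\}$. For each $s\in\cA$, there is $t\in\bbS$ with
$$
|s-t|<\theta^2\qquad\text{and}\qquad g_t'(z(s-t)^2)\neq0.
$$
Indeed, by \thmref{universality} (iii), we can take $t=s$ if $s\in\bbS$, and any nearby $t\in\bbS$ otherwise. Both conditions are open in $s$. So we can choose $t=t(s)$ from a finite set, in such a way that $|g_t'(z(s-t)^2)|$ is bounded below.

A small $\delta>0$ and a large level $n_0$ will be fixed in Step 2. Let $N$ be the largest integer with $\theta^{-2N}h\leq\delta$. For small $h$, we have $N>n_0$ and $N\asymp\log1/h$. After applying a bounded iterate of $F$, we may assume that $a=\theta^{2n_0}s_0$ with $s_0\in\cA$. Given $n_i<N$ and $s_i\in\cA$, let $t_i:=t(s_i)$. Let $k_i\geq1$ be the largest integer with $k_i\leq N-n_i$ and $|s_i-t_i|\leq\theta^{2k_i}$. Put
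$$
n_{i+1}:=n_i+k_i\qquad\text{and}\qquad s_{i+1}:=\theta^{-2k_i}(s_i-t_i).
$$
If $n_{i+1}<N$, then $s_{i+1}\in\cA$ and we continue. The process stops at an index $l$ with $n_l=N$. The intervals $I_i:=[s_i,\,s_i+\theta^{-2n_i}h]\subset[-1,2]$ satisfy
$$
I_i=\theta^{2k_i}I_{i+1}+t_i\qquad\text{and}\qquad|I_i|\leq\delta\,\theta^{2(N-n_i)}.
$$
Let $I_i'\subset I_i$ correspond to $I'$. Denote the chords of $\psi_{n_i}$ over $I_i$ and $I_i'$ by $(X_i,Y_i)$ and $(X_i',Y_i')$.

{\it Step 2: free steps.} Write $n$, $k$, $t$ for $n_i$, $k_i$, $t_i$. The chord $(X_i,Y_i)$ is the increment of $F_{n,t}$ along a segment with displacement $(\lambda^{2k}X_{i+1},\lambda^kY_{i+1})$. This segment lies within $C|I_i|^\beta$ of $\psi_n(s_i-t)$, and within $C\lambda^k$ of the origin. Let
$$
\bfu_i:=\partial_XF_{n,t}(\psi_n(s_i-t)).
$$
For large $n_0$, this vector is close to $g_t'(z(s_i-t)^2)\,(2z(s_i),1)$. So the moduli of both its coordinates lie in a fixed interval $[c_2,C_2]$ with $c_2>0$. For small $\delta$ and large $n_0$, we have on the segment
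$$
\partial_XF_{n,t}=\bfu_i+O(|I_i|^\beta)\qquad\text{and}\qquad\partial_YF_{n,t}=O(\rho^n\lambda^k+|b|^{J_n(t)}).
$$
To see the second estimate, note that $\partial_YF_{n,t}$ and its derivatives are $O(\rho^n)$ on a fixed neighborhood of $\psi_*([-1,1])$. This suffices when $k$ is bounded. When $k$ is large, use the mean value theorem at the origin together with \propref{vertical}.

Call the step $i$ {\it free} if $|b|^{J_n(t)}\leq\rho^n\lambda^k$, and {\it bound} otherwise. For a free step with $X_{i+1}\neq0$,
\begin{equation}\label{eq:free}
(X_i,Y_i)=\lambda^{2k_i}X_{i+1}\Big(\bfu_i+O(|I_i|^\beta)+O\big(\rho^{n_i}|Y_{i+1}/X_{i+1}|\big)\Big).
\end{equation}
The primed chords satisfy the same relation, with the same $\bfu_i$. The implicit constants do not depend on $\delta$ or $n_0$.

Fix $\delta$ so that the first error in \eqref{eq:free} is less than $c_2/4$. The intervals $I_l$ and $I_l'$ have length at least $\theta^2\delta/2$. Since $z$ and $z^2$ are injective, the four numbers $|X_l|$, $|Y_l|$, $|X_l'|$ and $|Y_l'|$ are comparable to $1$ for large $N$. Fix $\Lambda\geq3C_2/c_2$ so that the {\it slopes} $|Y/X|$ of these two chords lie in $[\Lambda^{-1},\Lambda]$. Then take $n_0$ so large that the second error is less than $c_2/4$ whenever the slope is at most $\Lambda$. With these choices, a free step keeps the slopes in $[\Lambda^{-1},\Lambda]$, and
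$$
\Big|\frac{X_i'}{X_i}\Big|\leq\Big|\frac{X_{i+1}'}{X_{i+1}}\Big|\,\big(1+C|I_i|^\beta+C\rho^{n_i}\big).
$$

From now on, let $i$ be the largest index of a bound step, or $i=-1$ if there is none. The errors above are dominated by geometric series. So the slopes at index $i+1$ lie in $[\Lambda^{-1},\Lambda]$, and
\begin{equation}\label{eq:compare}
|X_{i+1}'|\leq C|X_{i+1}|\qquad\text{and}\qquad|Y_{i+1}'|\leq C|Y_{i+1}|.
\end{equation}
If $i=-1$, we apply $L^{n_0}$ and are done.

{\it Step 3: the bound step.} Suppose that $i\geq0$, and put
$$
m:=n_{i+1}\leq N\qquad\text{and}\qquad j:=J_{n_0}(t_0)+\cdots+J_{n_i}(t_i).
$$
Then $F^j\circ L^m$ maps $\psi_m(I_{i+1})$ onto $\psi_0(I)$, and $\psi_m(I_{i+1}')$ onto $\psi_0(I')$. Since step $i$ is bound, we have $\lambda^{k_i}<\rho^{-n_i}|b|^{J_{n_i}(t_i)}$. If $n_0$ was taken large enough, this gives $k_i\geq c\,\theta^{-2n_i}$. Therefore
$$
1\leq j\leq C\theta^{-2n_i}\leq Ck_i\leq Cm.
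$$
So \lemref{binding}, with a larger $\Lambda$, applies to both chords at level $m$. By \eqref{eq:compare}, the corresponding sums satisfy $S'\leq CS$. Hence the chord of $\psi_0$ over $I'$ is at most $Cj^\sigma\leq CN^\sigma$ times its chord over $I$.
\end{proof}

\begin{proof}[Proof of the upper bound in the Main Theorem]
Let $\bfp,\bfq\in\gamma$ satisfy $\diam[\bfp,\bfq]_\gamma\geq r$, and let $h$ be the distance between their parameters in $\bbR/\bbZ$. If $h$ is bounded below, then so is $|\bfp-\bfq|$, and there is nothing to prove. If $h$ is small, then $[\bfp,\bfq]_\gamma=\psi(I)$ with $|I|=h$. Since $\psi$ is H\"older, $r\leq Ch^\beta$, and so $\log1/h\leq C\log1/r$. The bound now follows from \propref{upper}.
\end{proof}

\end{document}
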